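# The Rate-Recovery Function of a Gauss–Markov Source over a Burst Erasure Channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider zero-delay streaming of a Gauss–Markov source over a channel that erases up to $B$ consecutive packets at an unknown time. The decoder must meet a mean squared error target as soon as packets arrive again. Etezadi, Khisti and Trott gave bounds on the minimum rate that meet in the high-resolution limit. We determine this rate for every correlation, burst length and distortion, including when a smaller distortion is required before the burst. The main observation is that each burst position contains a two-description problem, conditioned on the packets sent before the burst, and that these problems can be added along the stream. Partial prediction followed by binning is optimal, and both bounds of Etezadi et al. are strictly loose. The same rate suffices for recurring bursts once the guard interval exceeds an explicit length. As a variation, we solve the two-decoder Gaussian problem with arbitrary side informations known to the encoder.

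## I. Introduction

Real-time video and remote estimation both require a correlated sequence of frames to be compressed causally and reconstructed without delay. Over a reliable link this is the sequential coding problem [5], [6], and predictive coding is optimal for a Gauss–Markov source. When packets can be lost, prediction propagates errors. Quantizing each frame separately and binning the result, as in Wyner–Ziv coding [11], avoids this propagation but ignores what the encoder knows about earlier reconstructions.

Etezadi, Khisti and Trott [2] formulated this tradeoff for a channel that erases one burst of packets, and called the minimum rate the *rate-recovery function*. For the Gauss–Markov source with immediate recovery, they gave an upper bound by memoryless quantization and binning, and a lower bound by the entropy power inequality. They showed that the two agree as the distortion tends to zero. Etezadi, Khisti and Chen [3] later combined truncated prediction with binning, derived a further lower bound from a network source coding problem, and identified regimes in which their scheme is close to optimal. To our knowledge, the exact function has remained unknown at finite resolution. We determine it here.

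Our starting point is the treatment of multiuser successive refinement by Tian, Chen and Diggavi [1]. They observed that a layered system becomes a multiple description (MD) system once its first layer is conditioned on. Their converse uses Ozarow's noisy copy of the source [4] and applies the entropy power inequality twice, to the first layer and to the central decoder. In streaming, the packets before the burst form the first layer. The lost packets form one description, and the first packet after the burst forms the other. Song, Chen, Wang and Liu [7] solved a related sequential problem whose receivers see either one packet or all packets so far.

The new difficulty is that the central decoder for one burst position is the first layer for another. The conditional entropy of each frame therefore enters at five noise levels, with both signs, and one of these terms cannot be bounded by the entropy power inequality. We show that the five terms together are minimized by a Gaussian posterior. Our scheme belongs to the hybrid family introduced in [3]; the contribution is a matching converse and the identification of an optimal scheme.

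Section II defines the problem, and Section III gives an achievable region. Section IV proves that it is tight, compares it with the bounds of [2], and treats recurring bursts. Section V considers a variation with side informations that are not nested, and Section VI concludes.

## II. Problem Definition

The frames $\mathbf S_0,\mathbf S_1,\dots$ are vectors in $\mathbb R^n$ with
$$\mathbf S_t=\rho\,\mathbf S_{t-1}+\mathbf N_t,\qquad q\triangleq\rho^2\in(0,1).$$
Here $\mathbf S_0\sim\mathcal N(0,I)$ and $\mathbf N_t\sim\mathcal N(0,(1-q)I)$ are mutually independent. As in [2], the initial frame is known to the decoder. Fix an integer $B\ge1$. A *burst* is a possibly empty set of at most $B$ consecutive times. Logarithms are natural.

**Definition 1.** An $(n,T,R,D_0,D)$ code consists of packets
$$M_t=f_t(\mathbf S_0,\dots,\mathbf S_t),\qquad 1\le t\le T,$$
each taking at most $e^{nR}$ values, and a decoder with the following property. For every burst $\mathcal E$ and every $t\notin\mathcal E$, the decoder forms $\hat{\mathbf S}_t$ from $\mathbf S_0$, the erasure positions so far, and $\{M_j:j\le t,\ j\notin\mathcal E\}$. The distortion $\frac1n\mathbb E\|\mathbf S_t-\hat{\mathbf S}_t\|^2$ is at most $D_0$ if no packet has yet been erased, and at most $D$ otherwise.

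**Definition 2.** The triple $(R,D_0,D)$ is achievable if, for every $T$ and every $\delta>0$, an $(n,T,R+\delta,D_0+\delta,D+\delta)$ code exists for some $n$. The least achievable rate is $R(D_0,D)$.

We assume $0<D_0\le D$ and $D_0<1$. The function studied in [2] is $R(D,D)$.

Three functions of a variance $p$ occur throughout:
$$v=qp+1-q,\qquad V=q^{B+1}p+1-q^{B+1},\qquad u=V-v=(q-q^{B+1})(1-p).\tag{1}$$
If a frame is known with error variance $p$, then $v$ and $V$ are the error variances of predicting one step and $B+1$ steps ahead. Their argument is omitted when it is clear.

## III. An Achievable Region

The scheme subtracts a fraction $1-c$ of the prediction from each frame, quantizes the remainder, and bins the index. The choice $c=0$ is predictive coding, and $c=1$ is the memoryless scheme of [2]. For $p\in(0,1)$ and $c\in[0,1]$, put $s=v^2/(v-p)$ and $g=v/s$, and define the nondecreasing functions
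$$r(z)=\frac12\log\frac{s+c^2z}{s-v},\qquad d(z)=p+(1-gc)^2\frac{sz}{s+c^2z},\qquad z\ge0.\tag{2}$$

**Theorem 1.** The triple $(r(u),\,p,\,d(u))$ is achievable.

*Proof.* We first describe a single-letter Gaussian process. Let $U_0=\tilde S_0$ be jointly Gaussian with $S_0$, with $S_0-\tilde S_0$ independent of $\tilde S_0$ and of variance $p$. For $t\ge1$ let
$$Z_t=\rho\tilde S_{t-1},\qquad U_t=S_t-(1-c)Z_t+Q_t,\qquad \tilde S_t=Z_t+g\,(U_t-cZ_t),$$
where the $Q_t\sim\mathcal N(0,s-v)$ are independent noises.

By induction, $S_t-Z_t$ has variance $v$ and is independent of $U_0^{t-1}$. Hence $U_t-cZ_t$ has variance $s$ and is independent of $U_0^{t-1}$. Also, $S_t-\tilde S_t$ is independent of $U_0^t$ and has variance $v-v^2/s=p$.

Consider a decoder that holds a subset $U_{\mathcal A}$ of $U_0^{t-1}$, and let $z=\operatorname{Var}(Z_t|U_{\mathcal A})$. Then $\operatorname{Var}(U_t|U_{\mathcal A})=s+c^2z$, so
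$$I(U_t;S_0^t,U_0^{t-1})-I(U_t;U_{\mathcal A})=r(z).\tag{3}$$
Since $\tilde S_t=(1-gc)Z_t+gU_t$, we also have $\operatorname{Var}(S_t|U_{\mathcal A},U_t)=d(z)$.

The value of $z$ at time $t+1$ is $q(d(z)-p)\le qz$ if $U_t$ is received, and $q(z+v-p)$ if it is erased. Thus $z=0$ before the burst, and $z=(q-q^{b+1})(1-p)\le u$ after $b\le B$ erasures. From then on $z$ decreases.

We now construct the code. Call a collection of $n$-vectors *typical* if its empirical second-moment matrix is close to the corresponding single-letter covariance, with small tolerances that increase with $t$. We use a standard fact. An independent Gaussian codeword extends a typical collection to a typical one with probability $e^{-n(I+o(1))}$, where $I$ is the corresponding mutual information and $o(1)$ vanishes as $n\to\infty$ and the tolerances tend to zero.

Fix $\eta>0$. For each $t$, draw $\exp\{n(I(U_t;S_0^t,U_0^{t-1})+\eta)\}$ independent codewords with the marginal law of $U_t$. Assign each to one of $e^{n(r(u)+3\eta)}$ bins, independently and uniformly. The encoder chooses the first codeword that is typical with the frames so far and the codewords already chosen, and sends its bin index. With high probability such a codeword exists, and the law of large numbers preserves typicality when the next frame is added. The decoder can reproduce the choice at time $0$ because it knows $\mathbf S_0$.

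At a received time, the decoder searches the bin for a codeword typical with those it holds. The codewords it holds are independent of the current codebook. By (3), the expected number of typical codewords in that codebook is at most $e^{n(r(z)+2\eta)}$. Since $z\le u$, a wrong one lies in the bin with probability at most $e^{-n\eta}$. The linear estimate from the decoded codewords then has empirical distortion $d(z)+o(1)$.

Restrict all reconstructions to the ball of radius $2\sqrt n$. By the Cauchy–Schwarz inequality, failure events contribute $o(1)$ to the expected distortion. There are finitely many times and bursts, so one deterministic choice of codebooks and bins serves them all. ∎

## IV. The Rate-Recovery Function

### A. The complete characterization

For $\tau>0$ and $p>0$ define
$$\Lambda(\tau,p)=\frac{(V+\tau)\,v\,(p+\tau)}{(v+\tau)\,p}.$$
Lemma 2 below shows that the equation
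$$\frac{q^{B+1}}{V+\tau}+\frac{q\tau}{v(v+\tau)}=\frac{\tau}{p(p+\tau)}\tag{4}$$
has a unique positive root $p=p^*(\tau)$.

**Theorem 2.** The rate-recovery function is
$$R(D_0,D)=\sup_{\tau>0}\ \min_{0<p\le D_0}\ \frac12\log\frac{\Lambda(\tau,p)}{D+\tau}.\tag{5}$$
If $D\ge D_0+u(D_0)$, it equals $\frac12\log\big(v(D_0)/D_0\big)$. Otherwise there is a $\tau>0$ such that $p=\min\{p^*(\tau),D_0\}$ satisfies
$$D=p+\frac{u\,(p+\tau)^2}{(v+\tau)^2+u(v-p)},\tag{6}$$
and for any such $\tau$,
$$R(D_0,D)=\frac12\log\left[\frac vp\left(1+\frac{u(v-p)}{(v+\tau)^2}\right)\right].\tag{7}$$
This rate is achieved by the scheme of Section III with $c=v/(v+\tau)$.

The first case is degenerate: predictive coding designed for $D_0$ already meets the target $D$ after any burst. It never occurs when $D_0=D$. For that problem (6) forces $p<D$, so (4) and (6) determine the parameters in (7).

One question has to be settled before the converse can be completed. A packet could carry a hash of past frames, making the decoder's posterior far from Gaussian, and this might help a decoder that later suffers a burst. Lemma 1 rules out any such gain. It is a single-crossing argument in the spirit of [13].

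For a random $n$-vector $\mathbf A$, let $J(\mathbf A)$ be the trace of its Fisher information matrix divided by $n$. Let $\mathbf G\sim\mathcal N(0,I)$ be independent of everything else. We use four classical facts [12], applied only to finite-variance vectors that have been smoothed by Gaussian noise.

- **(F1)** De Bruijn's identity: $\frac{d}{dx}\frac2n h(\mathbf A+\sqrt x\,\mathbf G)=J(\mathbf A+\sqrt x\,\mathbf G)$.
- **(F2)** The convolution inequality: $J(\mathbf A+\sqrt x\,\mathbf G)\le\alpha^2J(\mathbf A)+(1-\alpha)^2/x$ for $0\le\alpha\le1$.
- **(F3)** The isoperimetric inequality: $\frac2n h(\mathbf A)-\log 2\pi e\ge-\log J(\mathbf A)$.
- **(F4)** The Cramér–Rao inequality: $1/J(\mathbf A)\le\frac1n\mathbb E\|\mathbf A-\mathbb E\mathbf A\|^2$.

**Lemma 1.** Let $\mathbf S$ have finite second moments, and let $F$ satisfy $h(\mathbf S|F)>-\infty$ and $\frac1n\mathbb E\|\mathbf S-\mathbb E[\mathbf S|F]\|^2\le D_0$. Put
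$$\varphi(x)=\tfrac2n\,h(\mathbf S+\sqrt x\,\mathbf G\,|\,F)-\log2\pi e .$$
For any $0<a\le a'\le b\le b'$ there is a $p\in(0,D_0]$ such that
$$\varphi(a)-\varphi(0)+\varphi(a')-\varphi(b)+\varphi(b')\ \ge\ \log\frac{(p+a)(p+a')(p+b')}{p\,(p+b)} .$$

*Proof.* For $x>0$, let $J(x)$ be the Fisher information of $\mathbf S+\sqrt x\,\mathbf G$ given $F$, averaged over $F$. Put $\theta(x)=1/J(x)-x$. Apply (F1)–(F4) for each value of $F$ and average, using Jensen's inequality for (F3) and (F4) and optimizing $\alpha$ after averaging in (F2). This gives
$$\varphi'(x)=\frac1{x+\theta(x)},\qquad \theta\text{ is nondecreasing},\qquad 0\le\theta(x)\le D_0,\qquad \varphi(x)\ge\log(x+\theta(x)).$$

Take $p=\theta(a)$. Then $\varphi'(x)\ge1/(x+p)$ on $(0,a]$. Adding independent noise cannot reduce entropy, so $\varphi(0)\le\varphi(0+)$. Therefore
$$\varphi(a)-\varphi(0)\ge\int_0^a\frac{dx}{x+p}.$$
The left side is finite, so $p>0$, and the integral equals $\log\frac{p+a}{p}$.

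On $[a,\infty)$ we have $\theta\ge p$. Hence $\varphi(b)-\varphi(a')\le\log\frac{p+b}{p+a'}$ and $\varphi(b')\ge\log(p+b')$. Combining the three inequalities proves the lemma. ∎

We shall use the noise levels
$$x_1=\frac1q-1,\qquad x_2=\frac{1+\tau}{q}-1,\qquad x_3=\frac{1+\tau}{q^{B+1}}-1,$$
together with $a=\min(\tau,x_1)$ and $a'=\max(\tau,x_1)$. They satisfy $0<a\le a'<x_2<x_3$, and (1) gives
$$\Lambda(\tau,p)=q^{B+1}\,\frac{(p+a)(p+a')(p+x_3)}{p\,(p+x_2)}.\tag{8}$$

**Lemma 2.** Equation (4) has a unique positive root $p^*(\tau)$. The function $\Lambda(\tau,\cdot)$ decreases to the left of this root and increases to its right. The root is continuous in $\tau$, tends to $0$ as $\tau\to0$, and exceeds $D_0$ for all large $\tau$.

*Proof.* The left side of (4) minus its right side is $\partial_p\log\Lambda$. By (8),
$$(p+a)^2\,\partial_p\log\Lambda=\left(-\int_0^a+\int_{a'}^{x_2}+\int_{x_3}^\infty\right)\left(\frac{p+a}{p+z}\right)^2dz .$$
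The integrand decreases in $p$ when $z<a$ and increases in $p$ when $z>a$. So the expression increases strictly in $p$, from $-\infty$ to $+\infty$. It is jointly continuous in $(\tau,p)$, which gives uniqueness and continuity of the root.

For fixed $p$, the derivative $\partial_p\log\Lambda$ tends to $q^{B+1}/V>0$ as $\tau\to0$, and to $q/v-1/p<0$ as $\tau\to\infty$. The last two claims follow. ∎

*Proof of Theorem 2.*

**Converse.** Take an $(n,T,R,D_0,D)$ code and fix $\tau>0$. Let $F_t=(\mathbf S_0,M_1,\dots,M_t)$, and let $\varphi_t$ be the function of Lemma 1 for the pair $(\mathbf S_t,F_t)$. For $t\ge1$ and $x>0$,
$$\log x\le\varphi_t(x)\le\log(1+x),\qquad \log(1-q)-2R\le\varphi_t(0)\le0.\tag{9}$$
The lower bound on $\varphi_t(0)$ holds because $h(\mathbf S_t|F_t)\ge h(\mathbf S_t|F_{t-1})-nR\ge h(\mathbf N_t)-nR$.

Since $\mathbf S_t-\rho^j\mathbf S_{t-j}$ is Gaussian and independent of $(\mathbf S_{t-j},F_{t-j})$,
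$$\tfrac2n h(\mathbf S_t+\sqrt x\,\mathbf G\,|\,F_{t-j})-\log2\pi e=j\log q+\varphi_{t-j}\!\left(\frac{1+x}{q^j}-1\right).\tag{10}$$

Fix $t\ge B+2$ and let $\mathbf Y=\mathbf S_t+\sqrt\tau\,\mathbf G$. We apply Ozarow's step conditioned on the first layer $F_{t-B-1}$, as in [1]:
$$\begin{aligned}
nR&\ge H(M_t|F_{t-B-1})\\
&=I(M_t;\mathbf Y|F_{t-B-1})+H(M_t|\mathbf Y,F_{t-B-1})\\
&\overset{(a)}{\ge} I(M_t;\mathbf Y|F_{t-B-1})+H(M_t|F_{t-1})-I(M_t;\mathbf Y|F_{t-1})\\
&\overset{(b)}{\ge} I(M_t;\mathbf Y|F_{t-B-1})+I(M_t;\mathbf S_t|F_{t-1})-I(M_t;\mathbf Y|F_{t-1}).
\end{aligned}$$
In (a) we additionally condition on the lost packets $M_{t-B},\dots,M_{t-1}$. Step (b) holds because $M_t$ is discrete.

After the burst $\{t-B,\dots,t-1\}$, the decoder holds exactly $(F_{t-B-1},M_t)$. Hence
$$h(\mathbf Y|F_{t-B-1},M_t)\le\tfrac n2\log2\pi e(D+\tau).$$
Expanding the three mutual informations and using (10), we obtain
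$$2R\ge(B+1)\log q-\log(D+\tau)+\varphi_{t-B-1}(x_3)+\varphi_{t-1}(x_1)-\varphi_{t-1}(x_2)+\varphi_t(\tau)-\varphi_t(0).\tag{11}$$

Sum (11) over $B+2\le t\le T$ and group the terms by the index of $\varphi$. Every index $j$ with $B+2\le j\le T-B-1$ contributes
$$\varphi_j(\tau)-\varphi_j(0)+\varphi_j(x_1)-\varphi_j(x_2)+\varphi_j(x_3).$$
The erasure-free decoder achieves distortion $D_0$ from $F_j$, so Lemma 1 applies with $b=x_2$ and $b'=x_3$. By (8), this contribution is at least
$$\min_{0<p\le D_0}\log\Lambda(\tau,p)-(B+1)\log q .$$

Only $O(B)$ terms are left over, and (9) bounds each independently of $n$, $T$ and the code. Dividing by $T-B-1$ gives
$$2R\ge\min_{0<p\le D_0}\log\frac{\Lambda(\tau,p)}{D+\tau}-O(1/T).$$
By Lemma 2 the minimum is continuous in $D_0$. We may therefore let $T\to\infty$ and let the slack $\delta$ of Definition 2 tend to zero. Thus $R(D_0,D)$ is at least the right side of (5).

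**Forward.** Put $p(\tau)=\min\{p^*(\tau),D_0\}$. By Lemma 2 this attains the minimum in (5).

Suppose first that $D\ge D_0+u(D_0)$. Theorem 1 with $p=D_0$ and $c=0$ gives $d(u)=p+u\le D$ and $r(u)=\frac12\log(v/p)$. This rate is the limit of the inner expression of (5) as $\tau\to\infty$, so it is optimal.

Suppose now that $D<D_0+u(D_0)$. For any $\tau>0$, choose $p=p(\tau)$ and $c=v/(v+\tau)$. Then
$$1-gc=\frac{p+\tau}{v+\tau},\qquad \frac{c^2}{s}=\frac{v-p}{(v+\tau)^2},\qquad\frac{s}{s-v}=\frac vp .$$
Substitution in (2) shows that $d(u)$ and $r(u)$ are the right sides of (6) and (7). Moreover,
$$d(u)+\tau=\frac{(p+\tau)(v+\tau)(V+\tau)}{(v+\tau)^2+u(v-p)},\qquad\text{so}\qquad e^{2r(u)}=\frac{\Lambda(\tau,p)}{d(u)+\tau}.\tag{12}$$

By Lemma 2, $d(u)$ is continuous in $\tau$. It tends to $0$ as $\tau\to0$ and to $D_0+u(D_0)$ as $\tau\to\infty$. Some $\tau$ therefore gives $d(u)=D$. For any such $\tau$, (12) shows that the achievable rate $r(u)$ equals the lower bound with that same $\tau$. ∎

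### B. Prediction vs. binning

Take $D_0=D$. The upper bound $R^+$ of [2] is the rate of Theorem 1 with $c=1$ and $d(u)=D$. The lower bound of [2] is $R^-=\frac12\log x$, where $x>q$ solves
$$Dx=\frac{q^{B+1}(1-q)}{x-q}+1-q^{B+1}.\tag{13}$$

**Corollary 1.** $R^-<R(D,D)<R^+$ for all $0<q<1$, $0<D<1$ and $B\ge1$.

*Proof.* Condition on what the decoder knew before a burst of length $B$. One step of the scheme is then $S=E+Z$ and $U=E+cZ+Q$, where $E,Z,Q$ are independent with variances $v,u,s-v$. Its rate is $r(u)=I(U;S,Z)$.

At the optimum, $0<c<1$ and $u>0$. Write $y=e^{2R(D,D)}$. Then (7) gives $y>v/p$, that is, $p>(1-q)/(y-q)$. Also $I(U;S,Z)>I(U;S)$ gives $Dy>V$. So at $x=y$ the left side of (13) exceeds the right side. Their difference increases in $x$, which proves $R(D,D)>R^-$.

For the other inequality, take the optimal $\tau$ and let $Y=S+\sqrt\tau\,G$. For any $(p,c)$ with $d(u)=D$, the chain rule gives
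$$r(u)=I(U;Y)+I(U;S|Y,Z)+I(U;Z|Y)=\frac12\log\frac{\Lambda(\tau,p)}{D+\tau}+I(U;Z|Y).$$
Since $p\le D$, the first term on the right is at least $R(D,D)$. The conditional covariance of $U$ and $Z$ given $Y$ is $u\,[c(v+\tau)-v]/(V+\tau)$, which is nonzero for $c=1$. Hence $R^+>R(D,D)$. ∎

For example, take $\rho=0.9$, $B=1$ and $D\approx0.2494$. The optimum has $p=0.2$ and $c\approx0.78$. The rate is about $0.472$ bits, while $R^-\approx0.446$ and $R^+\approx0.477$ bits. Predictive coding alone cannot reach any $D\le q-q^{B+1}$, because its distortion after a burst is $p+u$.

### C. Recurring bursts

The sliding-window channel of [2] allows any number of bursts of length at most $B$, separated by at least $L$ received packets. We require distortion $D_0$ before the first erasure and $D$ at every received time thereafter.

Only the first packet after a burst needs the full bin index. The surplus in later packets can restore the erased ones before the next burst arrives, using the diagonal interleaving familiar from streaming erasure codes [14].

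**Theorem 3.** Suppose $D<D_0+u(D_0)$, which holds in particular when $D_0=D$. Let $r(\cdot)$ be given by (2) with the optimal parameters, and put
$$K=\left\lceil\frac{r(u)}{r(u)-r(qu)}\right\rceil .$$
For every $L\ge KB+1$, the minimum rate over the sliding-window channel is $R(D_0,D)$.

*Proof.* Single bursts are among the allowed patterns, so the converse carries over.

For achievability, use bins of rate $r(u)+6\eta$. Write the bin index at time $t$ as $(A_{t,1},\dots,A_{t,K})$, with components independent and uniform on a common cyclic group. Send
$$M_t=\Big(A_{t,1}+P_t,\ A_{t,2},\dots,A_{t,K}\Big),\qquad P_t=\sum_{j=1}^K A_{t-jB-1,\,j},$$
where terms with a nonpositive time index are zero.

Assume inductively that the decoder holds all earlier codewords when a burst begins, and let $t_0$ be the first received time after the burst. The sum $P_{t_0}$ involves only times before the burst. The decoder therefore obtains the whole bin index at $t_0$ and decodes as in Theorem 1.

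For $t_0<t\le t_0+KB$ we have $z\le qu$. Since $K\ge2$, the last $K-1$ components form a random bin of rate
$$(1-1/K)(r(u)+6\eta)\ge r(qu)+3\eta .$$
The decoder finds the codeword from these components alone, recomputes $A_{t,1}$, and learns $P_t$. The times appearing in $P_t$ are spaced $B$ apart, so at most one lies in the burst. For each erased time $m$, the component $A_{m,j}$ is thus recovered at time $m+jB+1$, which lies between $t_0+1$ and $t_0+KB$.

After $KB+1$ received packets, the decoder has every erased bin index. It decodes the erased codewords in order, each with $z=0$, which completes the induction. At every received time $z\le u$, so the distortion targets are met. ∎

## V. A Variation: Side Informations That Are Not Nested

A single step of our scheme serves decoders whose side informations are nested and known to the encoder. This is Kaspi's problem [8]. Two receivers that have lost different packets hold side informations that are not nested, which suggests the following one-step problem.

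The vectors $(X,Y_1,Y_2)$ are zero-mean and jointly Gaussian with nonsingular covariance $\Sigma$, and are drawn independently $n$ times. The encoder sees all three sequences and sends one message $M$. Decoder $i$ has $Y_i^n$ and must reconstruct $X^n$ with time-averaged error covariance at most $D_i\succ0$.

Perron, Diggavi and Telatar [9], [10] solved the scalar, physically degraded case. To our knowledge the general case has been open. Our lower bound compares each decoder with one that holds both side informations, a device also used in [15] for an uninformed encoder.

**Theorem 4.** Write $W=(X,Y_1,Y_2)$. The minimum rate is
$$\min\ \max_{i=1,2}\ I(W;U|Y_i).$$
The minimum is over $U=\Gamma^{1/2}W+G$, with $\Gamma\succeq0$ and $G$ an independent standard Gaussian vector, subject to $\operatorname{Cov}(X|U,Y_i)\preceq D_i$ for $i=1,2$.

*Proof.* Achievability is one step of the covering and binning argument of Theorem 1.

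For the converse, fix a code. Let $\Sigma_1=\operatorname{Cov}(X,Y_2|Y_1)$. Let $C$ be the time-averaged minimum error covariance of $(X,Y_2)$ given $(M,Y_1^n)$. Let $\Theta$ be that of $X$ given $(M,Y_1^n,Y_2^n)$. Then $C\preceq\Sigma_1$ and $C_{XX}\preceq D_1$. Bounding $h(Y_2^n|M,Y_1^n)$ and $h(X^n|M,Y_1^n,Y_2^n)$ by Gaussian entropies gives
$$R\ge\frac1nI(X^n,Y_2^n;M|Y_1^n)\ge\frac12\log\frac{|\Sigma_1|}{|C_{YY}|\,|\Theta|}.\tag{14}$$
In particular, $C_{YY}$ and $\Theta$ are nonsingular.

A decoder that also holds $Y_2^n$ can correct its estimate of $X$ linearly, so
$$\Theta\preceq C_{XX}-C_{XY}C_{YY}^{-1}C_{YX}.$$
Let $C'$ be $C$ with its $XX$ block replaced by $\Theta+C_{XY}C_{YY}^{-1}C_{YX}$. Then $0\prec C'\preceq C$ and $|C'|=|C_{YY}|\,|\Theta|$, and the $XX$ block of $C'^{-1}$ is $\Theta^{-1}$.

The matrix $\Sigma_1^{-1}$ is the principal $(X,Y_2)$ submatrix of $\Sigma^{-1}$. Hence $\Gamma_1=C'^{-1}-\Sigma_1^{-1}$ is positive semidefinite, with $XX$ block $\Theta^{-1}-(\Sigma^{-1})_{XX}$. The same construction for decoder 2 gives $\Gamma_2\succeq0$ on $(X,Y_1)$ with the same $XX$ block.

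These two matrices have a common positive semidefinite extension $\Gamma$. To see this, regard them as Gaussian covariances and couple the $Y_1$ and $Y_2$ parts conditionally independently given the $X$ part.

For the resulting $U$ we have $\operatorname{Cov}(X,Y_2|U,Y_1)=(\Sigma_1^{-1}+\Gamma_1)^{-1}=C'$. So the distortion constraint of decoder 1 holds, and $I(W;U|Y_1)\le R$ by (14). Decoder 2 is symmetric.

Finally, (14) and $C'\preceq\Sigma_1$ bound $\Gamma_1$, and $\Gamma_2$ is bounded in the same way. Thus $\Gamma$ is bounded, and a limit point removes any vanishing slack in the rate and distortions. ∎

## VI. Conclusion

We have determined the rate-recovery function of the Gauss–Markov source with immediate recovery, for a single burst and for recurring bursts with a sufficiently long guard interval. The converse places a conditional two-description problem at every burst position and adds the resulting inequalities. A one-parameter combination of prediction and binning meets this bound. We have also shown that a single binned Gaussian codebook is optimal for two decoders with arbitrary jointly Gaussian side informations known to the encoder.

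Two related problems are not settled here: short guard intervals, and the model of [3] in which the decoder may wait several packets after a burst before it must meet the distortion target.
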